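\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\Tropw}{\Trop^+_{\mathcal{C}}}

\title{Positive tropical varieties via perturbed binomial equations}
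\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the real Fundamental Theorem and the real Transverse Intersection Theorem of Rose and Telek, over any real closed field with a compatible non-trivial real-valued valuation. A division argument shows that, above a simple point of its tropicalization, a variety is cut out by small perturbations of binomials. The ordinary implicit function theorem then supplies positive points. No schemes over valuation rings, field completions or \'etale maps are needed. We also obtain the tropical lower bound on the number of positive roots directly from Cramer's rule.
\end{abstract}

\section{Introduction}

In many models given by polynomial equations, such as those for the steady states of a reaction network, only solutions with positive coordinates have a meaning. The \emph{positive tropicalization} $\Trop^+(X)$ of a variety $X$ records the orders of magnitude of such solutions \cite{Al,JSY}. It is harder to determine than $\Trop(X)$, because a positive zero of an initial ideal need not come from a real point of $X$.

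Rose and Telek \cite{RT} showed that this difficulty disappears at \emph{simple points}, the interior points of maximal cells of multiplicity one. Their real Fundamental Theorem \cite[Theorem 3.8]{RT} decides from the initial ideal whether a simple point lies in $\Trop^+(X)$. Their real Transverse Intersection Theorem \cite[Theorem 4.11]{RT} lifts transverse tropical intersection points to positive, or weakly positive, points of $X\cap Y$. These results lead to lower bounds on the number of positive roots \cite[Theorems 5.4 and 6.1]{RT}, which were developed further in \cite{FHHRST}.

The only proofs of the two theorems that we know of are the original ones. They find a positive point of the initial degeneration using theorems of Speyer--Williams \cite{SW} and Einsiedler--Tuncel \cite{ET}. To lift this point, they pass to a complete field by \cite{JSY}, show by Raynaud--Gruson \cite{RG} that the integral model of $X$ is finitely presented, and construct a section of an \'etale map. The intersection theorem also requires functoriality results for finite monomial maps and a Gr\"obner basis lemma from \cite{MS}.

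We replace all of this by two elementary lemmas. At a simple point, the initial ideal is generated by binomials $x^{u_j}-b_j$ with linearly independent exponents. Choose equations $f_j$ of $X$ with these initial forms. By Lemma~\ref{lem:division}, every common zero of the $f_j$ with the right valuation lies on $X$. By Lemma~\ref{lem:binomial}, such a zero exists in the positive orthant when all $b_j$ are positive. This proves the real Fundamental Theorem (Theorem~\ref{thm:fundamental}). For the real intersection theorem (Theorem~\ref{thm:transverse}) we join the two lists of equations, since transversality says that the exponents remain independent. Only its weakly positive part, where multiplicities are arbitrary, needs more, namely a consequence of Lemma~\ref{lem:division} and the classical lifting of points over an algebraically closed field.

Our ideals need not be prime. On the other hand, the statement of \cite[Theorem 4.11]{RT} leaves implicit two hypotheses that are used in its proof: the initial ideals are constant along the two cells, and, for the conclusion about real points, the ideals are real. We make them explicit, and Example~\ref{ex:hypotheses} shows that the theorem is false without either. The other three theorems are proved with no added hypothesis.

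The closest precursor of our approach is Vinzant's proof of \cite[Lemma 2.6]{Vi} for ideals with coefficients in $\R$. She also lifts generators of the initial ideal and perturbs a common zero, and she returns to the ideal through Gr\"obner bases and homogenization. Lemma~\ref{lem:division}, an argument in the style of Nakayama's lemma, performs this last step over a valued field. Deforming the roots of binomial systems is the standard idea behind Viro's method and polyhedral homotopies \cite{St,HS,BSS}, see also \cite[Section 6.2]{RT}.

Section~\ref{sec:background} collects textbook material on initial ideals. Sections~\ref{sec:positive} and~\ref{sec:transverse} prove the two main theorems, and Section~\ref{sec:systems} treats polynomial systems.

\paragraph{Notation.}
We abbreviate $K[x^\pm]=K[x_1^\pm,\dots,x_n^\pm]$, and take zero sets in the torus. For a subgroup $M\subseteq\Z^n$, the subring spanned by the monomials $x^u$, $u\in M$, is $K[M]$. The coordinatewise product of vectors is $p\ast q$. For a polyhedron $\sigma\subseteq\R^n$, we write $L_\sigma$ for the linear space parallel to its affine hull, and $M_\sigma=L_\sigma^\perp\cap\Z^n$.

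\section{Background on initial ideals}\label{sec:background}

\subsection{Valued fields and initial forms}

Let $\RR$ be a real closed field with a non-trivial valuation $\nu\colon\RR^*\to\R$ such that $0<a\le b$ implies $\nu(a)\ge\nu(b)$. Non-zero rational numbers then have valuation zero. Hence so do all elements of the interval $[\frac12,2]\subseteq\RR$, while an element of positive valuation is smaller in absolute value than every positive rational number. The value group $\Gamma$ is a dense $\Q$-subspace of $\R$. We fix a homomorphism $\Gamma\to\RR_{>0}$, $\gamma\mapsto t^\gamma$, with $\nu(t^\gamma)=\gamma$.

The valuation extends uniquely to the algebraic closure $\CC=\RR(\sqrt{-1})$, with valuation ring $\CC^\circ$. The residue field $\tR$ of $\RR$ is real closed, and that of $\CC$ is $\tC=\tR(\sqrt{-1})$. The \emph{leading coefficient} $\lc(c)$ of $c\in\CC^*$ is the residue of $t^{-\nu(c)}c$, and $c$ is \emph{weakly positive} if $\lc(c)\in\tR_{>0}$. We apply these notions to vectors coordinatewise.

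We regard $\tC$ as a subfield of $\CC^\circ$, just as $\mathbb C$ is a subfield of the Puiseux series. To do so in general, take a maximal subfield $K$ of $\CC^\circ\supseteq\Q$. It is algebraically closed because $\CC^\circ$ is integrally closed in $\CC$. It maps onto $\tC$, because an element $z\in\CC^\circ$ with residue transcendental over $K$ would give $K(z)\subseteq\CC^\circ$.

For $w\in\R^n$, the \emph{weight} of a term $c\,x^\alpha$ is $\nu(c)+w\cdot\alpha$. The \emph{initial form} $\ini_w(f)\in\tC[x^\pm]$ of $f\in\CC[x^\pm]$ is the sum of $\lc(c)x^\alpha$ over the terms of least weight. The initial forms of the elements of an ideal $I$ generate its \emph{initial ideal} $\ini_w(I)$. Put $S=\CC^\circ[x^\pm]$ and $I^\circ=I\cap S$. Then $\ini_0(I)$ is the image of $I^\circ$ under reduction $S\to\tC[x^\pm]$. For $q\in(\CC^*)^n$, the definition gives
\begin{equation}\label{eq:rescale}
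\ini_0\big(f(q\ast x)\big)=\ini_{\nu(q)}(f)\big(\lc(q)\ast x\big).
\end{equation}
Evaluating at $x=(1,\dots,1)$, we see that
\begin{equation}\label{eq:lc}
q\in V(I)\quad\Longrightarrow\quad \lc(q)\in V\big(\ini_{\nu(q)}(I)\big).
\end{equation}

Taking $q=t^w$ in \eqref{eq:rescale} reduces questions about a weight $w\in\Gamma^n$ to the case $w=0$. In particular, for $w\in\Gamma^n$ every non-zero $g\in\ini_w(I)$ equals $\ini_w(f)$ for some $f\in I$. We call $I$ \emph{real} if it is generated by elements of $\RR[x^\pm]$. In that case $I$ and its initial ideals are stable under conjugation. If $g$ has coefficients in $\tR$, we may then replace $f$ by its real part and so choose $f\in I\cap\RR[x^\pm]$.

\subsection{Tropical varieties and simple points}

Let $I\subseteq\CC[x^\pm]$ be an ideal and $X=V(I)$. The sets $\Trop(X)\supseteq\Tropw(X)\supseteq\Trop^+(X)$ are the closures in $\R^n$ of the valuations of, respectively, all points of $X$, its weakly positive points, and its points in $\RR_{>0}^n$. We use the following standard facts on the Gr\"obner complex.

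\begin{theorem}[{\cite[Sections 2.4--2.6, 3.2 and 3.3]{MS}}]\label{thm:groebner}\leavevmode
\begin{itemize}
\item[(a)] For each $w\in\R^n$ we have $\ini_{w+v}(I)=\ini_v(\ini_w(I))$ for all $v$ near $0$. Here $\tC$ carries the trivial valuation.
\item[(b)] $\Trop(X)=\{w\mid \ini_w(I)\neq\langle1\rangle\}$ is the support of a finite $\Gamma$-rational polyhedral complex $\Sigma$ such that $\ini_w(I)$ is constant on the relative interior of each cell.
\item[(c)] If $\sigma\in\Sigma$ is maximal and $w\in\relint(\sigma)$, then $V(\ini_w(I))$ has tropicalization $L_\sigma$, and hence dimension $\dim\sigma$.
\end{itemize}
\end{theorem}

A polyhedron is $\Gamma$-rational if it is given by inequalities $u\cdot w\le\gamma$ with $u\in\Z^n$ and $\gamma\in\Gamma$. Its points in $\Gamma^n$ are then dense in it. The \emph{multiplicity} of a maximal cell $\sigma\in\Sigma$ is the sum of the multiplicities of the minimal primes of $\ini_w(I)$, for $w\in\relint(\sigma)$. If it equals one, the points of $\relint(\sigma)$ are called \emph{simple}.

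The next two lemmas are well known, see \cite[Section 3.4]{MS} and \cite[Section 2.3]{OP}. We include their short proofs.

\begin{lemma}\label{lem:homogeneous}
Let $\sigma$ be a polyhedron and $w\in\relint(\sigma)$. If the initial ideal of $I$ is constant on $\sigma$ near $w$, then $\ini_w(I)$ is generated by elements of $\tC[M_\sigma]$.
\end{lemma}

\begin{proof}
Put $I_0=\ini_w(I)$. By Theorem~\ref{thm:groebner}(a), $\ini_v(I_0)=I_0$ for all $v\in L_\sigma$. Let $0\ne g\in I_0$. For generic $v\in L_\sigma$, the element $\ini_v(g)\in I_0$ is a monomial times an element of $\tC[M_\sigma]$. Subtract it from $g$ and use induction on the number of terms.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $w\in\relint(\sigma)$ be a simple point of $\Trop(X)$, where $\sigma\in\Sigma$, and let $u_1,\dots,u_s$ be a basis of $M_\sigma$. There are unique $b_1,\dots,b_s\in\tC^*$ with
\[
\ini_w(I)=\langle x^{u_1}-b_1,\dots,x^{u_s}-b_s\rangle.
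\]
This ideal defines a smooth scheme. If $I$ is real, then all $b_j$ lie in $\tR$.
\end{lemma}

\begin{proof}
The $u_j$ extend to a basis of $\Z^n$. By Lemma~\ref{lem:homogeneous}, $\tC[x^\pm]/\ini_w(I)$ is therefore a Laurent polynomial ring in $\dim\sigma$ variables over $D=\tC[M_\sigma]/(\ini_w(I)\cap\tC[M_\sigma])$. By Theorem~\ref{thm:groebner}(c), $D$ is Artinian, and so the multiplicity of $\sigma$ is the length of $D$. Hence $D=\tC$, which gives smoothness, and $b_j$ is the image of $x^{u_j}$ in $D$. If $I$ is real, the $b_j$ are fixed by conjugation because they are unique.
\end{proof}

\section{Positive tropicalization at simple points}\label{sec:positive}

In this section we prove the real Fundamental Theorem. Our first lemma replaces an ideal by finitely many chosen equations. The maximal ideal of $\CC^\circ$ equals its own square, so congruences modulo this ideal cannot usefully be iterated. We work instead modulo a single element $t^\delta$.

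\begin{lemma}\label{lem:division}
Let $I\subseteq\CC[x^\pm]$ be an ideal.
\begin{itemize}
\item[(a)] If the reductions of $f_1,\dots,f_s\in I^\circ$ generate $\ini_0(I)$, then for all sufficiently small positive $\delta\in\Gamma$,
\[
I^\circ=Sf_1+\dots+Sf_s+t^\delta I^\circ.
\]
\item[(b)] If $w\in\Gamma^n$ and the initial forms of $f_1,\dots,f_s\in I$ generate $\ini_w(I)$, then every common zero $p$ of $f_1,\dots,f_s$ with $\nu(p)=w$ lies in $V(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g_j\in\tC[x^\pm]\subseteq S$ be the reduction of $f_j$, and let $\delta$ be so small that $f_j-g_j\in t^\delta S$ for all $j$. Choose a vector space complement $W$ of $\ini_0(I)$ in $\tC[x^\pm]$. Since $S=\CC^\circ\otimes_{\tC}\tC[x^\pm]$, any $f\in I^\circ$ can be written as
\[
f=\sum_j h_jg_j+\sum_k c_k\rho_k
\]
with $h_j\in S$, $c_k\in\CC^\circ$ and linearly independent $\rho_k\in W$. Then $f'=f-\sum h_jf_j$ lies in $I$ and is congruent to $\sum c_k\rho_k$ modulo $t^\delta S$. If $\gamma=\min_k\nu(c_k)$ were less than $\delta$, then $t^{-\gamma}f'\in I^\circ$ would reduce to a non-zero element of $W\cap\ini_0(I)$. This is impossible, so $f'\in I\cap t^\delta S=t^\delta I^\circ$.

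(b) After rescaling we may assume that $w=0$ and that the $f_j$ are as in (a). Let $f\in I^\circ$. Applying (a) $k$ times and evaluating at $p$ gives $\nu(f(p))\ge k\delta$. As $k$ is arbitrary, $f(p)=0$.
\end{proof}

The second lemma solves the chosen equations.

\begin{lemma}\label{lem:binomial}
Let $w\in\Gamma^n$ and $f_1,\dots,f_s\in\RR[x^\pm]$. Suppose that $\ini_w(f_j)=x^{u_j}-b_j$, where $b_j\in\tR_{>0}$ and $u_1,\dots,u_s$ are linearly independent. Then the $f_j$ have a common zero $p\in\RR^n_{>0}$ with $\nu(p)=w$.
\end{lemma}

\begin{proof}
The multiplicative group $\tR_{>0}$ is a $\Q$-vector space, so the equations $a^{u_j}=b_j$ have a solution $a\in\tR^n_{>0}$. Pick $q\in\RR^n_{>0}$ with $\nu(q)=w$ and $\lc(q)=a$. By \eqref{eq:rescale}, after division by constants the equations $f_j(q\ast x)=0$ read
\begin{equation}\label{eq:perturbed}
x^{u_j}-1+\sum_{\alpha\in E}\varepsilon_{j,\alpha}x^\alpha=0,\qquad j=1,\dots,s,
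\end{equation}
where $E\subseteq\Z^n$ is finite and each $\varepsilon_{j,\alpha}\in\RR$ has positive valuation (with $\nu(0)=\infty$).

Consider \eqref{eq:perturbed} for a moment over $\R$, with the $\varepsilon_{j,\alpha}$ as parameters. For $\varepsilon=0$ it has the solution $(1,\dots,1)$, at which the Jacobian matrix has the independent rows $u_j$. By the implicit function theorem, there is a rational $\eta>0$ such that
\begin{center}
whenever all $|\varepsilon_{j,\alpha}|<\eta$, the system \eqref{eq:perturbed} has a solution in $[\frac12,2]^n$.
\end{center}
For fixed $u_j$, $E$ and $\eta$, this is a first-order sentence about ordered fields. By the Tarski--Seidenberg principle \cite[Chapter 2]{BPR}, such a sentence holds in every real closed field once it holds in $\R$. Our $\varepsilon_{j,\alpha}\in\RR$ satisfy $|\varepsilon_{j,\alpha}|<\eta$, so we obtain a solution $z\in[\frac12,2]^n\subseteq\RR^n$. It has valuation zero, and we take $p=q\ast z$.
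\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{RT}}]\label{thm:fundamental}
Let $I$ be a real ideal, $X=V(I)$, and let $w\in\R^n$ be a simple point of $\Trop(X)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $w\in\Trop^+(X)$,
\item[(ii)] $\ini_w(I)$ has a zero in $\tR^n_{>0}$,
\item[(iii)] $\ini_w(I)$ contains no non-zero element of $\tR_{\ge0}[x_1,\dots,x_n]$.
\end{itemize}
Every zero as in (ii) is a smooth point of the initial degeneration.
\end{theorem}

\begin{proof}
Let $\sigma$, $u_j$ and $b_j\in\tR^*$ be as in Lemma~\ref{lem:simple}, which already gives the last assertion.

(i)$\Rightarrow$(ii). The set $\relint(\sigma)$ is open in $\Trop(X)$, so it contains $\nu(p)$ for some positive $p\in X$. By \eqref{eq:lc}, $\lc(p)$ is a positive zero of $\ini_{\nu(p)}(I)=\ini_w(I)$.

(ii)$\Rightarrow$(iii). A non-zero polynomial with non-negative coefficients has no positive zero.

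(iii)$\Rightarrow$(i). All $b_j$ are positive, since otherwise a monomial multiple of some $x^{u_j}-b_j$ would violate (iii). Let $w'\in\relint(\sigma)\cap\Gamma^n$, and choose $f_j\in I\cap\RR[x^\pm]$ with $\ini_{w'}(f_j)=x^{u_j}-b_j$. By Lemma~\ref{lem:binomial} the $f_j$ have a positive common zero of valuation $w'$, and by Lemma~\ref{lem:division}(b) it lies on $X$. Such $w'$ are dense in $\sigma$, so $w\in\Trop^+(X)$.
\end{proof}

\section{Transverse intersections}\label{sec:transverse}

The proof above applies almost unchanged to two varieties at once. To cover the weakly positive statement as well, we need two classical results over $\CC$. They enter only part (i) of Theorem~\ref{thm:transverse}. The first is the converse of \eqref{eq:lc}.

\begin{theorem}[{\cite[Theorem 4.1]{Pa}, \cite[Proposition 3.2.11]{MS}}]\label{thm:lifting}
Let $I\subseteq\CC[x^\pm]$ be an ideal, $w\in\Gamma^n$ and $a\in V(\ini_w(I))$. There is $p\in V(I)$ with $\nu(p)=w$ and $\lc(p)=a$.
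\end{theorem}

The references treat prime ideals. The general case follows because $I$ contains a product of powers of its minimal primes and initial forms are multiplicative.

The second result is a version of \cite[Lemma 3.4.10]{MS}, see also \cite[Lemma 3.2]{BJSST}. We deduce it from Lemma~\ref{lem:division} by comparing the sum of two ideals with their intersection, a device familiar for term orders \cite{Co}.

\begin{lemma}\label{lem:sum}
Let $I,J\subseteq\CC[x^\pm]$ be ideals and $w\in\Gamma^n$. Suppose that $\ini_w(I)$ and $\ini_w(J)$ are generated by elements of $\tC[M_1]$ and $\tC[M_2]$, respectively, for subgroups $M_1,M_2\subseteq\Z^n$ with $M_1\cap M_2=0$. Then $\ini_w(I+J)=\ini_w(I)+\ini_w(J)$.
\end{lemma}

\begin{proof}
We may assume $w=0$. Write $I_0$ and $J_0$ for the initial ideals, and take tensor products over $\tC$. In $\tC[M_1]\otimes\tC[M_2]=\tC[M_1+M_2]$, ideals extended from the two factors intersect in their product. Since $\tC[x^\pm]$ is free over this subring, $I_0\cap J_0=I_0J_0$.

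Choose $\delta$ as in Lemma~\ref{lem:division}(a) for both ideals, and let $Q=\CC^\circ/t^\delta\CC^\circ$. For small $\delta$, the images of $I^\circ$ and $J^\circ$ in $S/t^\delta S=Q\otimes\tC[x^\pm]$ are then $Q\otimes I_0$ and $Q\otimes J_0$. Their intersection is $Q\otimes I_0J_0$, which is the image of $I^\circ J^\circ$. Thus, if $f\in I^\circ$ and $g\in J^\circ$ satisfy $f+g\in t^\delta S$, there is $h\in I^\circ J^\circ$ with $h\equiv f\equiv-g$ modulo $t^\delta S$, and
\[
t^{-\delta}(f+g)=t^{-\delta}(f-h)+t^{-\delta}(g+h)\in I^\circ+J^\circ.
\]
Every $F\in(I+J)^\circ$ satisfies $t^{k\delta}F\in I^\circ+J^\circ$ for some $k\ge0$. Cancelling $t^\delta$ in this way $k$ times shows that $(I+J)^\circ=I^\circ+J^\circ$. Now reduce to $\tC[x^\pm]$.
\end{proof}

\begin{definition}[{\cite[Definition 4.10]{RT}}]
Two subsets of $\R^n$ \emph{meet transversally at $w$} if they are the supports of polyhedral complexes having cells $\sigma_1$ and $\sigma_2$, respectively, with $w\in\relint(\sigma_1)\cap\relint(\sigma_2)$ and $L_{\sigma_1}+L_{\sigma_2}=\R^n$.
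\end{definition}

\begin{theorem}[{\cite[Theorem 4.11]{RT}}]\label{thm:transverse}
Let $I,J\subseteq\CC[x^\pm]$ be ideals, $X=V(I)$ and $Y=V(J)$. Suppose that $\Tropw(X)$ and $\Tropw(Y)$ meet transversally at $w\in\R^n$, in cells $\sigma_1$ and $\sigma_2$.
\begin{itemize}
\item[(i)] If, near $w$, the initial ideal of $I$ is constant on $\sigma_1$ and that of $J$ is constant on $\sigma_2$, then $w\in\Tropw(X\cap Y)$.
\item[(ii)] If $I$ and $J$ are real and $w$ is a simple point of $\Trop(X)$ and of $\Trop(Y)$, then $w\in\Trop^+(X\cap Y)$.
\end{itemize}
\end{theorem}

The condition in (i) is automatic for cells of the complexes in Theorem~\ref{thm:groebner}(b) or of their refinements, and for arbitrary cells if $w$ is simple in both tropicalizations.

\begin{proof}
We begin with (ii). Let $\tau_1$ and $\tau_2$ be the maximal cells of $\Trop(X)$ and $\Trop(Y)$ containing $w$. Near $w$ we have $\sigma_i\subseteq\tau_i$, so $L_{\tau_1}+L_{\tau_2}=\R^n$ and $M_{\tau_1}\cap M_{\tau_2}=0$. Join the two lists of binomials $x^{u_j}-b_j$ that Lemma~\ref{lem:simple} gives for $I$ and $J$. The exponents in the joint list are linearly independent. Each $\relint(\tau_i)$ contains the valuation of a weakly positive point of the corresponding variety, so all $b_j$ are positive by \eqref{eq:lc}.

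Let $w'\in\relint(\tau_1)\cap\relint(\tau_2)\cap\Gamma^n$. Write each binomial as $\ini_{w'}(f_j)$ with $f_j\in\RR[x^\pm]$ in the corresponding ideal. Lemma~\ref{lem:binomial} gives a positive common zero of all the $f_j$ with valuation $w'$. By Lemma~\ref{lem:division}(b), applied to $I$ and to $J$, it lies on $X\cap Y$. Since $\tau_1\cap\tau_2$ is $\Gamma$-rational, $w'$ can be taken arbitrarily close to $w$.

For (i), put $M_i=M_{\sigma_i}$, so that $M_1\cap M_2=0$. By Lemma~\ref{lem:homogeneous}, $\ini_w(I)$ is homogeneous for the grading by $\Z^n/M_1$. Hence $\ini_v(\ini_w(I))$ is generated by the forms $\ini_v(g)$ with $g\in\ini_w(I)\cap\tC[M_1]$. By Theorem~\ref{thm:groebner}(a), for $w'$ near $w$ the ideal $\ini_{w'}(I)$ is therefore generated in $\tC[M_1]$ and depends only on the numbers $w'\cdot u$, $u\in M_1$. The same holds for $J$ and $M_2$.

Fix a linear map $P\colon\Q^n\to\Q^n$ that is the identity on $M_1$ and zero on $M_2$. Choose weakly positive points $p_1\in X$ and $p_2\in Y$ with valuations close to $w$. Define $w'\in\Gamma^n$ and $a\in\tR^n_{>0}$ by
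\[
w'\cdot u=\nu(p_1)\cdot Pu+\nu(p_2)\cdot(u-Pu),\qquad a^u=\lc(p_1)^{Pu}\lc(p_2)^{u-Pu}
\]
for all $u\in\Z^n$. Note that $w'$ tends to $w$ when $\nu(p_1)$ and $\nu(p_2)$ do. For $u\in M_1$ we have $w'\cdot u=\nu(p_1)\cdot u$ and $a^u=\lc(p_1)^u$. So $\ini_{w'}(I)=\ini_{\nu(p_1)}(I)$, and this ideal vanishes at $\lc(p_1)$ and hence at $a$. Likewise $\ini_{w'}(J)$ vanishes at $a$. By Lemma~\ref{lem:sum} and Theorem~\ref{thm:lifting}, $X\cap Y$ has a point with valuation $w'$ and leading coefficient $a$. This point is weakly positive, which proves (i).
\end{proof}

\begin{example}\label{ex:hypotheses}
We show over the Puiseux series that neither of the two hypotheses we made explicit can be dropped. Let $Y=V(x_1-1)\subseteq(\CC^*)^2$, so that $\Tropw(Y)=\{0\}\times\R$.

For $X=V(x_2-1-\sqrt{-1}\,t)$ we have $\Tropw(X)=\R\times\{0\}$, and the origin is a simple point of both tropicalizations. The only point of $X\cap Y$ is not real. Thus (ii) fails for non-real ideals.

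Now let $X=V(f)$ with $f=(1+x_1^2)(x_2-1)^2+x_1x_2$. As a quadratic in $x_2$, this polynomial is primitive with discriminant of odd degree, so it is irreducible. If $p$ is weakly positive and $\nu(p_2)\ne0$, then $f(p)$ is a sum of two weakly positive elements and does not vanish. For rational $\gamma\ne0$, both roots of $f(t^\gamma,x_2)$ have residue $1$. So again $\Tropw(X)=\R\times\{0\}$, which meets $\Tropw(Y)$ transversally. However, the two points of $X\cap Y$ have $x_2=(3\pm\sqrt{-7})/4$, and $\Tropw(X\cap Y)$ is empty. Here the initial ideal along $\R\times\{0\}$ changes at the origin.
\end{example}

\section{Positive solutions of polynomial systems}\label{sec:systems}

The root bounds of \cite{RT} follow from Lemma~\ref{lem:binomial} without passing through Theorem~\ref{thm:transverse}, because Gaussian elimination produces the perturbed binomials directly. Let $C\in\RR^{m\times r}$ and $A=(\alpha_1|\cdots|\alpha_r)\in\Z^{n\times r}$ both have rank $n$, and put $x^A=(x^{\alpha_1},\dots,x^{\alpha_r})^\top$. Since $\nu(x^A)=A^\top\nu(x)$, the toric variety parametrized by $x^A$ has weakly positive tropicalization $\rowspan(A)$. Accordingly, the system $Cx^A=0$ is \emph{tropically transverse} if $\Tropw(\ker C)$ and $\rowspan(A)$ meet transversally at each common point \cite[Definition 5.3]{RT}.

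\begin{theorem}[{\cite[Theorem 5.4]{RT}}]\label{thm:systems}
If $Cx^A=0$ is tropically transverse, then $A^\top$ restricts to a bijection
\[
\Trop^+\big(V(Cx^A)\big)\longrightarrow\Trop^+(\ker C)\cap\rowspan(A).
\]
Both sets are finite, and each point of the first is the valuation of a positive solution.
\end{theorem}

\begin{proof}
The map is well defined since $\nu(x^A)=A^\top\nu(x)$, and injective since $A$ has rank $n$. Let $w=A^\top\omega$ lie in the target. After deleting redundant rows, we have $m=n$. Choose a set $B$ of $n$ column indices minimizing $\nu(\det C_B)+\sum_{i\in B}w_i$. By Cramer's rule, $\ker C$ is defined by linear forms
\[
\ell_i=y_i-\sum_{j\notin B}d_{ij}y_j\quad(i\in B),\qquad\text{with }\ \nu(d_{ij})+w_j\ge w_i.
\]
Let $T_i$ be the set of $j\notin B$ for which equality holds. As $w\in\Trop^+(\ker C)$, the form $\ini_w(\ell_i)$ has coefficients of both signs, so $d_{ij}>0$ for some $j\in T_i$.

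By transversality, there is a linear space $L$ with $L+\rowspan(A)=\R^r$ such that $w\pm v\in\Trop(\ker C)$ for all small $v\in L$. Neither form $\ini_{w\pm v}(\ell_i)$ is then a monomial. Hence, for all $v\in L$ and $i\in B$,
\begin{equation}\label{eq:twice}
\text{the minimum and the maximum of $(v_j)_{j\in T_i\cup\{i\}}$ each occur at least twice.}
\end{equation}
In particular, $v=0$ if $v_j=0$ for all $j\notin B$. Since $\dim L\ge r-n$, the $v_j$ with $j\notin B$ are thus free coordinates on $L$. Taking them pairwise distinct, \eqref{eq:twice} forces $v_i$ to be both the minimum and the maximum. So $T_i$ consists of a single index $j(i)$, and \eqref{eq:twice} says that the $n$ independent vectors $e_i-e_{j(i)}$ lie in $L^\perp$. As $L^\perp\cap\ker A=0$, their images $u_i=\alpha_i-\alpha_{j(i)}$ are independent too.

The equations $u_i\cdot\omega=\nu(d_{i,j(i)})$ now show that $\omega\in\Gamma^n$, and that $\omega$ is determined by $B$ and the indices $j(i)$, for which there are finitely many choices. Finally,
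\[
\ini_\omega\big(x^{-\alpha_{j(i)}}\ell_i(x^A)\big)=x^{u_i}-\lc(d_{i,j(i)}),
\]
so Lemma~\ref{lem:binomial} gives a positive solution with valuation $\omega$.
\end{proof}

For the final statement, let $\RR$ be the Hardy field $H(\R_{\mathrm{an}^*})$ \cite[Section 4.1]{Al}. It is a real closed field of germs at $0^+$ of real functions of $t$, ordered by eventual sign. It contains $\R$ and all real powers $t^\gamma$, and has a compatible real-valued valuation with $\nu(t^\gamma)=\gamma$.

\begin{corollary}[{\cite[Theorem 6.1]{RT}}]
Let $N\in\R^{n\times r}$ and $A\in\Z^{n\times r}$ have rank $n$. The system $N\diag(t^h)x^A=0$ is tropically transverse for all $h\in\R^r$ outside finitely many affine hyperplanes. Whenever it is tropically transverse, it has at least
\[
\#\Big(\big(\Trop^+(\ker N)-h\big)\cap\rowspan(A)\Big)
\]
solutions in $\R^n_{>0}$ for all sufficiently small real $t>0$.
\end{corollary}

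\begin{proof}
We have $\ker(N\diag(t^h))=t^{-h}\ast\ker N$, so its tropicalizations are those of $\ker N$ translated by $-h$. By \eqref{eq:lc} and Theorem~\ref{thm:lifting}, $\Tropw(\ker N)$ is the union of those cells $\sigma$ of $\Trop(\ker N)$ whose initial ideal has a positive zero. Now $\sigma-h$ meets $\rowspan(A)$ only if $h\in\sigma+\rowspan(A)$, and this set lies in an affine hyperplane unless $L_\sigma+\rowspan(A)=\R^r$. This proves the first claim.

For the second, Theorem~\ref{thm:systems} provides the stated finite number of distinct solutions in $\RR^n_{>0}$. Being germs, they evaluate to distinct positive real solutions for all small $t>0$.
\end{proof}

\end{document}
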